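# Semiclassical nonlinear scattering of coherent states in all dimensions, without spectral assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carles computed the semiclassical limit of the nonlinear scattering operator on coherent states for the cubic Schrödinger equation in $\mathbb R^3$. He assumed that the potential decays faster than $|x|^{-2}$ and has a small attractive part, and that the profile lies in $\Sigma^7$. We treat every dimension, every defocusing power $2/d\le\sigma<2/(d-2)_+$, every smooth short-range potential, and profiles in $\Sigma^1$. Bound states, resonances and trapping are allowed. For profiles in $\Sigma^k$, with $k\le\min(3,2\sigma+1)$ a positive integer, the error is $O(\varepsilon^{k/6})$ uniformly in time, and this exponent is sharp. We also prove a version for long-range potentials.

## 1. Introduction

### Setting

Let $d\ge1$, $\frac2d\le\sigma<\frac2{(d-2)_+}$ and $F(z)=|z|^{2\sigma}z$. We study
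$$i\varepsilon\partial_t\psi=H\psi+\varepsilon^{1+d\sigma/2}F(\psi),\qquad H=-\tfrac{\varepsilon^2}2\Delta+V,\qquad x\in\mathbb R^d. \tag{1}$$
The potential is real and smooth, and for some $\mu>0$,
$$|\partial^\alpha V(x)|\le C_\alpha\langle x\rangle^{-\mu-|\alpha|}\quad\text{for all }\alpha .$$
Fix an escaping classical trajectory and its action:
$$\dot q=p,\quad \dot p=-\nabla V(q),\quad \dot A=\tfrac12|p|^2-V(q),\qquad \liminf_{|t|\to\infty}|q(t)|/|t|>0 .$$
Define unitary operators
$$\mathcal G[q,p,A]f(x)=\varepsilon^{-d/4}f\Big(\frac{x-q}{\sqrt\varepsilon}\Big)e^{i(A+p\cdot(x-q))/\varepsilon},\qquad \mathcal G_t=\mathcal G[q(t),p(t),A(t)].$$
One expects $\psi(t)\approx\mathcal G_tu(t)$, where $u$ solves the envelope equation
$$i\partial_tu+\tfrac12\Delta u=\tfrac12(Q(t)y\cdot y)\,u+F(u),\qquad Q(t)=\nabla^2V(q(t)). \tag{2}$$

We write $\|\cdot\|$ for the $L^2$ norm, $\|f\|_{H^1_\varepsilon}=\|f\|+\|\varepsilon\nabla f\|$, $\Sigma^s=\{f\in H^s:|y|^sf\in L^2\}$ and $\Sigma=\Sigma^1$. Let $U(t)=e^{it\Delta/2}$, and let $U_Q(t)$ be the propagator of the linear part of (2) from time $0$ to time $t$.

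Galilean invariance gives
$$U(-\varepsilon t)\,\mathcal G_t\,U(t)=\mathcal G\big[q-tp,\;p,\;A-\tfrac t2|p|^2\big]. \tag{3}$$
The three parameters on the right have time derivatives $O(\langle t\rangle^{-\mu})$. If $\mu>1$, they therefore have limits $(q^\pm,p^\pm,A^\pm)$ as $t\to\pm\infty$. For fixed $\varepsilon$, the operators (3) then converge strongly on $L^2$ and on $H^1$ to $\mathcal G^\pm=\mathcal G[q^\pm,p^\pm,A^\pm]$.

### Previous results

For the linear equation, see Hagedorn and Joye [HJ]. Carles and Fermanian Kammerer [CF] justified (2) on time intervals of length $\log\frac1\varepsilon$ or $\log\log\frac1\varepsilon$; see also Hari [Ha]. Carles proved the following two results.

**Envelope scattering** [C, Theorem 1.5]. *If $\mu>1$, then for each $u_-\in\Sigma$ there are a unique solution $u\in C(\mathbb R;\Sigma)$ of (2) and a unique $u_+\in\Sigma$ such that $U(-t)u(t)\to u_\pm$ in $\Sigma$ as $t\to\pm\infty$.*

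**Semiclassical limit** [C, Theorems 1.6 and 5.1]. *Assume $d=3$, $\sigma=1$, $\mu>2$, $u_-\in\Sigma^7$, and $(\partial_rV)_+\le M(1+|x|)^{-\mu-1}$ with $M$ small. Then (1) has a scattering operator $S^\varepsilon$, and $S^\varepsilon\mathcal G^-u_-=\mathcal G^+u_++O(\sqrt\varepsilon)$ in $L^2$. Moreover, $\sup_t\|\psi(t)-\mathcal G_tu(t)\|=O(\sqrt\varepsilon)$.*

In [C] the phases are normalized by $A^-=q^-\cdot p^-/2$ and $A^+=\delta^++q^+\cdot p^+/2$. To my knowledge, the second statement is the best known result on this problem. Recent uniform-in-time semiclassical limits such as [HH, Sm] concern a different problem, the passage from the Hartree equation to the Vlasov equation. We use the first statement and not the second.

### New results

Throughout, $k\in\{1,2,3\}$ and $k\le2\sigma+1$. Thus $k=1$ is always allowed, and $k=3$ is allowed whenever $\sigma\ge1$.

**Theorem 1 (short range).** *Let $\mu>1$ and $R>0$. There are $\varepsilon_0,C>0$ such that the following holds for $0<\varepsilon\le\varepsilon_0$ and $\|u_-\|_{\Sigma^k}\le R$. Let $u,u_+$ be as above, and let $\psi_-=\mathcal G^-u_-$.*

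*(i) Equation (1) has a solution $\psi\in C(\mathbb R;H^1)$ such that $U(-\varepsilon t)\psi(t)\to\psi_-$ in $H^1$ as $t\to-\infty$.*

*(ii) Every such solution satisfies*
$$\sup_{t\in\mathbb R}\|\psi(t)-\mathcal G_tu(t)\|_{H^1_\varepsilon}\le C\varepsilon^{k/6}.$$

*(iii) For every such solution, $U(-\varepsilon t)\psi(t)$ has a weak limit $\psi_+$ as $t\to+\infty$, and*
$$\|\psi_+-\mathcal G^+u_+\|_{H^1_\varepsilon}\le C\varepsilon^{k/6},\qquad \limsup_{t\to+\infty}\|\psi(t)-U(\varepsilon t)\psi_+\|\le C\sqrt\varepsilon .$$

Whenever $S^\varepsilon$ exists, $\psi_+=S^\varepsilon\psi_-$. So the case $d=3$, $\sigma=1$, $k=3$ contains Carles's estimates. It replaces $\mu>2$ by $\mu>1$ and $\Sigma^7$ by $\Sigma^3$, and it drops the smallness condition.

In our generality (1) can have bound states, which is why $\psi_+$ is defined as a weak limit. The last estimate says that the mass which fails to scatter is $O(\varepsilon)$. We neither claim nor need uniqueness in (i).

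**Theorem 2 (sharpness).** *Let $\mu>1$ and $1\le s\le3$, and suppose $\nabla^3V(q(t))\not\equiv0$. There are $c>0$ and profiles $u_-^\varepsilon$, bounded in $\Sigma^s$, for which the solutions in Theorem 1 satisfy $\sup_t\|\psi(t)-\mathcal G_tu(t)\|\ge c\,\varepsilon^{s/6}$ for all small $\varepsilon$.*

Thus the exponent in (ii) is optimal on balls of $\Sigma^k$, and the rate $\sqrt\varepsilon$ fails on balls of $\Sigma^s$ for $s<3$.

**Theorem 3 (long range).** *Let $0<\mu\le1$, with $\mu>\frac12$ if $\sigma=\frac2d$. There is a real phase $\theta=\theta^\varepsilon(t,y)$, independent of the data and of $\sigma$, with the following property. Let $u$ solve (2) with $\|u(0)\|_{\Sigma^k}\le R$, and let $\psi$ solve (1) with $\psi(0)=\mathcal G_0u(0)$. For $\varepsilon\le\varepsilon_0(R)$,*
$$\sup_{t\in\mathbb R}\|\psi(t)-\mathcal G_t(e^{i\theta(t)}u(t))\|\le C_R\,\varepsilon^{k/6}.$$
*The limits $\tilde u_\pm=\lim_{t\to\pm\infty}U_Q(t)^{-1}u(t)$ exist in $L^2$, and*
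$$\limsup_{t\to\pm\infty}\|\psi(t)-e^{-itH/\varepsilon}\mathcal G_0\tilde u_\pm\|\le C_R\,\varepsilon^{k/6}.$$

### Method

The proof in [C] uses a global dispersive estimate for $e^{-itH/\varepsilon}$, which is unavailable here. We instead compare $\psi$ with a solution for a potential truncated to a cone around the trajectory. The comparison (§4) rests on three facts.

1. In the moving frame, conservation of energy turns an $O(\sqrt\varepsilon)$ error in $L^2$ into an $O(1)$ bound in $H^1$.
2. By gauge invariance, the mass of the error can change only inside the cone.
3. Inside the cone, an induction on scales gives Strichartz bounds for the error on dyadic time intervals.

Truncated potentials and Hamilton–Jacobi phases are standard in linear scattering [DG]. Localizing Strichartz estimates at the propagation scale follows [ST, BGT]. The use of energy is in the spirit of [BJ], and the weak-limit definition of the outgoing state is as in [T]. The a priori estimates of §3 adapt those of [GV, Ha, C].

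## 2. Preliminaries

Put $h=\sqrt\varepsilon\le1$. By decreasing $\mu$ slightly we may assume $\mu\ne1$. We always assume $\mu>\frac12$ if $\sigma=\frac2d$, and we set $\nu=\min(\mu,1)$. Implicit constants may depend on $d,\sigma,V$, the trajectory and $R$. They never depend on $h$, on $t$, or on an initial time $t_0$.

### The moving frame

The function $\Psi=\mathcal G_t^{-1}\psi$ solves $L\Psi=F(\Psi)$, where
$$L=i\partial_t+\tfrac12\Delta-V_h,\qquad V_h(t,y)=h^{-2}\big(V(q+hy)-V(q)-h\nabla V(q)\cdot y\big).$$
The momentum $p$ is bounded, and there is $c_0>0$ such that $\langle q(t)+x\rangle\simeq\langle t\rangle$ for $|x|\le2c_0\langle t\rangle$. Treating the cases $h|y|\le c_0\langle t\rangle$ and $h|y|>c_0\langle t\rangle$ separately gives
$$|V(q+hy)-V(q)|\lesssim\min\big(1,h|y|/\langle t\rangle\big),\qquad |V_h|\lesssim|y|^2/\langle t\rangle^2. \tag{4}$$

Fix $\chi\in C_c^\infty(B(0,2c_0);[0,1])$ equal to $1$ on $B(0,c_0)$. Define
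$$W_h=\chi(hy/\langle t\rangle)V_h\quad(h>0),\qquad W_0=\tfrac12Qy\cdot y,\qquad L_h=i\partial_t+\tfrac12\Delta-W_h .$$
Equation (2) is $L_0u=F(u)$. The Leibniz and Taylor formulas give
$$|\partial_y^\alpha W_h|\lesssim h^{|\alpha|-2}\langle t\rangle^{-\mu-|\alpha|}. \tag{5}$$
This holds for all $\alpha$ if $h>0$, and for $|\alpha|\ge2$ if $h=0$. Since $W_h$ and $W_0$ agree to second order at $y=0$,
$$|\nabla W_h|\lesssim\langle t\rangle^{-2-\mu}|y|,\qquad |\nabla^j(W_h-W_0)|\lesssim h\langle t\rangle^{-3-\mu}|y|^{3-j}\quad(0\le j\le2). \tag{6}$$

We use two standard well-posedness facts.

- Equation (1) is globally well posed in $H^1$ and conserves mass and energy. Uniqueness holds among weak solutions in $L^\infty_{\rm loc}H^1$ [Caz].
- The equation $L_hv=F(v)$ is globally well posed in $\Sigma$. The functions $v,\nabla v,yv$ lie locally in the Strichartz spaces, and the usual mass, energy and virial identities hold [C2].

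### Space-time norms

Put $m=2+\frac4d$, $n=\sigma(d+2)\ge m$, $\ell=\frac{4\sigma+4}{d\sigma}>2$, and
$$(a,b,\rho)=\begin{cases}(4,\infty,2\sigma-2)&d=1,\\ (3,6,4\sigma-2)&d=2,\\ (2,\frac{2d}{d-2},d\sigma)&d\ge3.\end{cases}$$
The numbers $s_\rho=d(\frac12-\frac1\rho)$ and $s_c=\frac d2-\frac1\sigma$ lie in $[0,1)$. They vanish exactly when $\sigma=\frac2d$. The Gagliardo–Nirenberg inequality gives
$$\|f\|_{L^\rho}\lesssim\|f\|^{1-s_\rho}\big\|\nabla|f|\big\|^{s_\rho}. \tag{7}$$

Let $\|\cdot\|_S$ be the maximum of the mixed norms for the four admissible pairs $(\infty,2)$, $(m,m)$, $(\ell,2\sigma+2)$ and $(a,b)$. Let $N$ be the sum of the four spaces with conjugate exponents, and let $Z=L^n_{t,y}$. We write $S(\Omega)$ for the norm of the restriction to $\Omega$, and $S(I)=S(I\times\mathbb R^d)$; likewise for $N$ and $Z$. On any $\Omega\subset I\times\mathbb R^d$, Hölder's inequality gives
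$$\||f|^{2\sigma}g\|_{N}\lesssim|I|^{1-2/\ell}\|f\|_{L^\infty(I;H^1)}^{2\sigma}\|g\|_S, \tag{8}$$
$$\||f|^{2\sigma}g\|_{L^{m'}_{t,y}}\le\|f\|_Z^{2\sigma}\|g\|_S, \tag{9}$$
$$\||f|^{2\sigma}g\|_{L^{a'}L^{b'}}\le\|f\|_{L^\infty L^\rho}^{2\sigma+2-a}\|f\|_S^{a-2}\|g\|_S. \tag{10}$$
Note that $2\sigma+2-a>0$.

**Lemma 4.** *Let $\tau\ge1$ and $|I|\le2\tau$. Let $\mathcal V(t,y)$ be smooth and real, with $|\partial_y^\alpha\mathcal V|\le M_\alpha\tau^{-|\alpha|}$ for $|\alpha|\ge2$. If $f\in C(I;L^2)$ and $g=(i\partial_t+\frac12\Delta-\mathcal V)f\in N(I)$, then for $t,t'\in I$,*
$$\|f\|_{S(I)}\le C\big(\|f(t')\|+\|g\|_{N(I)}\big),\qquad \|f(t)\|\le\|f(t')\|+C\|g\|_{N(I)} .$$
*The constant depends only on $d,\sigma$ and the $M_\alpha$.*

*Proof.* The scaling $(t,y)\mapsto(\tau t,\sqrt\tau y)$ reduces to $\tau=1$, because $\tau^{1-|\alpha|/2}\le1$. By Fujiwara [F], the propagator is unitary and maps $L^1$ to $L^\infty$ with norm at most $C|t-t'|^{-d/2}$ for $|t-t'|\le c$. Here $c,C$ depend only on $d$ and the $M_\alpha$. The Keel–Tao theorem [KT] and Duhamel's formula give both estimates. ∎

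A *block* $D$ of size $T$ is either $[-1,1]$, with $T=1$, or $\pm[T,2T]$, with $T\in\{1,2,4,\dots\}$. By (5), Lemma 4 applies uniformly to $L_h$ on every block. It also applies uniformly to $L$ on intervals of length at most one.

**Lemma 5.** *Let $\beta,\gamma>0$ and $r_D\ge0$, and suppose $\|g\|_{Z(D)}\lesssim T^{-\gamma}$ for all blocks.*

*(a) Let $x\ge0$ be continuous on an interval $\mathcal I\ni t_0$. Suppose that*
$$\sup_Ix\le x(t)+C\big(\|g\|_{Z(I)}^\beta\sup_Ix+r_D\big)$$
*whenever $t\in I\subset D\cap\mathcal I$, the interval $I$ is compact, and $\|g\|_{Z(I)}$ is below a fixed threshold. Then $\sup_{\mathcal I}x\lesssim x(t_0)+\sum_Dr_D$.*

*(b) Let $f\in C(\mathbb R;L^2)$ lie locally in $S$. Suppose $\|L_hf\|_{N(I)}\lesssim\|g\|_{Z(I)}^{2\sigma}\|f\|_{S(I)}+r_D$ for all intervals $I\subset D$. Then $\sup_D\|f\|_{S(D)}\lesssim\|f(t_0)\|+\sum_Dr_D$.*

*Proof.* (a) Cut at $t_0$, and cut a bounded number of blocks into a bounded number of pieces. This gives intervals $I_j$ below the threshold, such that $b_j=C\|g\|_{Z(I_j)}^\beta\le\frac12$ and $\sum b_j\lesssim1$. Moving away from $t_0$, the successive suprema $x_j$ satisfy $x_j\le(1-b_j)^{-1}(x_{j-1}+Cr_D)$. The product $\prod(1-b_j)^{-1}$ is bounded.

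(b) If $\|g\|_{Z(I)}$ is small, the first estimate of Lemma 4 gives $\|f\|_{S(I)}\lesssim\sup_I\|f\|+r_D$. The second estimate then verifies the hypothesis of (a) for $x=\|f\|$ and $\beta=2\sigma$. ∎

## 3. Bounds for the truncated equation

Let $J=y+it\nabla=U(t)yU(-t)$ and $\mathcal E(f)=\frac12\|\nabla f\|^2+\frac1{\sigma+1}\|f\|_{L^{2\sigma+2}}^{2\sigma+2}$. Recall that $|\nabla|f||\le|Jf|/|t|$ and $|JF(f)|\lesssim|f|^{2\sigma}|Jf|$.

**Lemma 6.** *Let $0\le h\le1$, and let $v\in C(\mathbb R;\Sigma)$ solve $L_hv=F(v)$.*

*(a) If $\|v(0)\|_\Sigma\le R$, then for some $\gamma=\gamma(d,\sigma,\mu)>0$,*
$$\|v\|_{S(D)}+\|\nabla v\|_{S(D)}+T^{\nu-1}\|Jv\|_{S(D)}+T^{-1}\|yv\|_{S(D)}\lesssim1,\qquad\|v\|_{Z(D)}\lesssim T^{-\gamma}.$$

*(b) If $\mu>1$ and $\|U(-t_0)v(t_0)\|_\Sigma\le R$ for some $t_0\le0$, then $\|v(0)\|_\Sigma\lesssim1$.*

*Proof.* On a block $D$ put $\mathbf v=(v,\nabla v,T^{\nu-1}Jv)$. We first show that for $I\subset D$,
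$$\|v\|_{Z(I)}\lesssim T^{-\gamma}\|\mathbf v\|_{S(I)}. \tag{11}$$
Apply the Gagliardo–Nirenberg inequality with the admissible pair of time exponent $n$. This gives
$$\|v\|_{Z(I)}\lesssim\|v\|_{S(I)}^{1-s_c}\big\|\nabla|v|\big\|_{S(I)}^{s_c}. \tag{12}$$
If $\sigma>2/d$, then (11) follows with $\gamma=\nu s_c$. If $\sigma=2/d$, use instead $\|v\|_{L^m}^m\lesssim\|v\|^{m-2}\|\nabla|v|\|^2$. This gives (11) with $\gamma=(2\nu-1)/m$, and with only the $L^\infty L^2$ norm of $\mathbf v$ on the right.

We have $[L_h,\nabla]=\nabla W_h$ and $[L_h,J]=it\nabla W_h$. Using (6) and $y=J-it\nabla$, we get
$$\|L_h\mathbf v\|_{N(I)}\lesssim\||v|^{2\sigma}\mathbf v\|_{N(I)}+T^{\nu-\mu}\|\mathbf v\|_{L^\infty(I;L^2)}. \tag{13}$$

(a) Consider $t\ge0$; negative times are symmetric. We have
$$\tfrac d{dt}\mathcal E(v)=-\operatorname{Im}\int\bar v\,\nabla W_h\cdot\nabla v,\qquad \big|\tfrac d{dt}\|yv\|\big|\le\|\nabla v\|. \tag{14}$$
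Let $G(t)=1+\sup_{[0,t]}\mathcal E(v)$. Then $\|yv\|\lesssim\langle t\rangle G^{1/2}$, and so $G(t)\le G(0)+C\int_0^t\langle t'\rangle^{-1-\mu}G(t')\,dt'$. Hence $\|\nabla v\|\lesssim1$ and $\|yv\|\lesssim\langle t\rangle$.

The pseudo-conformal quantity $\mathcal P=\frac12\|Jv\|^2+\frac{t^2}{\sigma+1}\|v\|_{L^{2\sigma+2}}^{2\sigma+2}$ satisfies
$$\dot{\mathcal P}=\frac{t(2-d\sigma)}{\sigma+1}\|v\|_{L^{2\sigma+2}}^{2\sigma+2}+t\operatorname{Re}\int v\,\nabla W_h\cdot\overline{Jv}\le C\langle t\rangle^{-\mu}\mathcal P^{1/2}.$$
Thus $\|Jv\|\lesssim\langle t\rangle^{1-\nu}$, and $\|\mathbf v\|_{L^\infty(D;L^2)}\lesssim1$. By Lemma 4 and (13),
$$\|\mathbf v\|_{S(I)}\lesssim1+\||v|^{2\sigma}\mathbf v\|_{N(I)} .$$
We absorb the last term in three cases.

- If $T$ is large and $\sigma=2/d$, then $\|v\|_{Z(D)}$ is already small. Use (9).
- If $T$ is large and $\sigma>2/d$, then $\|v\|_{L^\infty(D;L^\rho)}\lesssim T^{-\nu s_\rho}$ by (7). Use (10) and a continuity argument.
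- On the finitely many remaining blocks, use (8) on short subintervals.

So $\|\mathbf v\|_{S(D)}\lesssim1$. Together with (11) and $y=J-it\nabla$, this proves (a).

(b) Now $\nu=1$ and $\|\mathbf v(t)\|\simeq\|U(-t)v(t)\|_\Sigma$. Let $R'=1+\|\mathbf v(t_0)\|$. By (9), (11) and (13),
$$\|L_h\mathbf v\|_{N(I)}\lesssim T^{-2\sigma\gamma}\|\mathbf v\|_{S(I)}^{2\sigma+1}+T^{1-\mu}\|\mathbf v\|_{S(I)} .$$
Suppose $T\ge T_1(R)$ and $\|\mathbf v\|\le2R'$ at the left endpoint of $I$. Lemma 4 and continuity give $\|\mathbf v\|_{S(I)}\lesssim1$. Hence $\|\mathbf v\|$ increases on $I$ by at most $C(T^{-2\sigma\gamma}+T^{1-\mu})$.

For a large dyadic $T_1$, these increments sum to less than $R'$. So $\|\mathbf v\|\le2R'$ on $[t_0,-T_1]$. On the remaining bounded interval, apply (14) and Gronwall's lemma to $\mathcal E(v)+\|yv\|^2$. ∎

## 4. Removing the truncation

A *cylinder* of size $\tau\in\{1,2,4,\dots\}$ over an interval $I$ is a set
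$$\mathcal C=\{(t,y):t\in I_0,\ |q(t)+hy-x_0|\le\tau\},$$
where $I_0\subset I$ is an interval of length at most $\tau$. We call it *good* if $\tau=1$ or $|x_0|\ge4\tau$.

**Proposition 7.** *Let $L_hv=F(v)$ with $\|v(0)\|_\Sigma\le R$. Let $\psi\in C(\mathbb R;H^1)$ solve (1), and put $\Psi=\mathcal G_t^{-1}\psi$. Suppose $\|\Psi(t_0)-v(t_0)\|_{H^1}\le h$ for some $t_0$. If $0<h\le h_0(R)$, then*
$$\sup_t\|\Psi-v\|\lesssim h,\qquad\sup_t\|\nabla\Psi\|\lesssim1,$$
*and $\|\Psi\|_{S(\mathcal C)}\lesssim1$ for every good cylinder $\mathcal C$ over a block.*

*Proof.* **Step 1: the $L^2$ error controls the gradient.** Put $\omega(t)=\|\Psi(t)-v(t)\|/h$. We claim that
$$\|\nabla\Psi(t)\|\lesssim1+\omega(t). \tag{15}$$
Let $P(f)=\operatorname{Im}\int\bar f\nabla f$ and
$$\Lambda_t(f)=h^{-1}p\cdot P(f)+h^{-2}\int\big(V(q+hy)-V(q)\big)|f|^2 .$$
The conserved energy of (1) is
$$E(\psi)=\tfrac12\|\varepsilon\nabla\psi\|^2+\int V|\psi|^2+\tfrac{\varepsilon^{1+d\sigma/2}}{\sigma+1}\|\psi\|_{L^{2\sigma+2}}^{2\sigma+2}.$$
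It equals $(\frac12|p|^2+V(q))\|\Psi\|^2+h^2(\mathcal E(\Psi)+\Lambda_t(\Psi))$. Mass and classical energy are conserved, so $\mathcal E(\Psi)+\Lambda_t(\Psi)$ is constant.

Let $X(v)=\int y|v|^2$. Then
$$\Lambda_t(v)=h^{-1}\big(p\cdot P(v)+\nabla V(q)\cdot X(v)\big)+\int V_h|v|^2 .$$
The last integral is $O(1)$ by (4) and Lemma 6. Since $\frac d{dt}X(v)=P(v)$ and $\frac d{dt}P(v)=-\int\nabla W_h|v|^2$, estimate (6) gives
$$\frac d{dt}\big(p\cdot P(v)+\nabla V(q)\cdot X(v)\big)=-p\cdot\int(\nabla W_h-Qy)|v|^2=O(h\langle t\rangle^{-1-\mu}).$$
Hence $|\Lambda_t(v(t))-\Lambda_{t_0}(v(t_0))|\lesssim1$.

Next, $|P(\Psi)-P(v)|\le\|\Psi-v\|(\|\nabla\Psi\|+\|\nabla v\|)$, and $\big||\Psi|^2-|v|^2\big|\le2|v||\Psi-v|+|\Psi-v|^2$. By (4) and Lemma 6,
$$|\Lambda_t(\Psi)-\Lambda_t(v)|\lesssim\omega(1+\|\nabla\Psi\|)+\omega^2 .$$
At $t_0$, both this quantity and $\mathcal E(\Psi)$ are $O(1)$. Conservation therefore gives $\|\nabla\Psi\|^2\lesssim1+\omega(1+\|\nabla\Psi\|)+\omega^2$, which implies (15).

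**Step 2: an approximate solution supported in a cone.** Let $\chi_1=\chi(2hy/\langle t\rangle)$ and $\tilde v=\chi_1v$. The function $\tilde v$ is supported in $\Gamma=\{h|y|\le c_0\langle t\rangle\}$, where $V_h=W_h$. Since $1-\chi_1\lesssim h|y|/\langle t\rangle$, Lemma 6 gives $\|v-\tilde v\|\lesssim h$ and $\|\nabla\tilde v\|\lesssim1$.

Using $\partial_t\chi_1=-t\langle t\rangle^{-2}y\cdot\nabla\chi_1$, we compute
$$r:=L\tilde v-F(\tilde v)=(\chi_1-\chi_1^{2\sigma+1})F(v)+\langle t\rangle^{-2}\nabla\chi_1\cdot(\nabla-itJ)v+\tfrac12(\Delta\chi_1)v .$$
By (9), the first term has $N(D)$ norm $\lesssim h\|v\|_{Z(D)}^{2\sigma}T^{-1}\|yv\|_{S(D)}\lesssim hT^{-2\sigma\gamma}$. The other two have $L^2$ norm $\lesssim h\langle t\rangle^{-1-\nu}$. So $r$ is supported in $\Gamma$, and
$$\sum_D\|r\|_{N(D)}\lesssim h. \tag{16}$$
Put $w=\Psi-\tilde v$ and $x(t)=(h^2+\|w(t)\|^2)^{1/2}$. Then $x(t_0)\lesssim h$ and, by (15),
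$$Lw=F(\tilde v+w)-F(\tilde v)-r,\qquad h\|\nabla w(t)\|\lesssim x(t). \tag{17}$$

**Step 3: Strichartz bounds on good cylinders.** Let $K\ge1$, and let $I$ be a compact interval with $\delta:=\sup_Ix\le Kh$. We claim that for $h\le h_0(R,K)$,
$$\|w\|_{S(\mathcal C)}\le C\delta\quad\text{for every good cylinder }\mathcal C\text{ over }I, \tag{18}$$
where $C$ does not depend on $K$. These norms are finite because $w\in C(I;H^1)$.

Let $\eta\in(0,1)$ be a small constant, chosen below independently of $K$. Since $\|v\|_{Z(\mathbb R)}\lesssim1$, we may split $I$ into a bounded number of intervals and assume $\|v\|_{Z(I)}^{2\sigma}\le\eta$. By (7) and (17), $\|w\|_{L^\infty(I;L^\rho)}\lesssim Kh^{1-s_\rho}$. So for small $h$ we also have $\|w\|_{L^\infty(I;L^\rho)}^{2\sigma+2-a}\le\eta$.

We have $|F(\tilde v+w)-F(\tilde v)|\lesssim(|v|^{2\sigma}+|w|^{2\sigma})|w|$. Therefore (9), (10) and (16) give
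$$\|Lw\|_{N(\Omega)}\lesssim\eta\|w\|_{S(\Omega)}+h\quad\text{if }\Omega\subset I\times\mathbb R^d\text{ and }\|w\|_{S(\Omega)}\le1. \tag{19}$$

Let $\mathcal S_\tau$ be the supremum of $\|w\|_{S(\mathcal C)}$ over good cylinders of size $\tau$ over $I$. Apply Lemma 4 to $L$ on slabs $I_0\times\mathbb R^d$ with $|I_0|\le1$. For small $\eta$ and $h$, (19) and a continuity argument give $\mathcal S_1\le C_1\delta$.

Now let $\mathcal C$ be good of size $\tau\ge2$, with centre $x_0$ and time interval $I_0$. Let $\mathcal C^*$ be the set with the same centre and time interval, and radius $2\tau$. Points of $B(x_0,2\tau)$ have modulus at least $2\tau=4(\tau/2)$. So $\mathcal C^*$ is covered by $C_d$ good cylinders of size $\tau/2$ over $I$, and
$$\|w\|_{S(\mathcal C^*)}\le C_d\,\mathcal S_{\tau/2}.$$

Let $\varphi(t,y)=\varphi_0((q+hy-x_0)/\tau)$, where $\varphi_0\in C_c^\infty(B(0,2);[0,1])$ equals $1$ on $B(0,1)$. By (17),
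$$\|[L,\varphi]w\|_{L^1(I_0;L^2)}\lesssim|I_0|\,\tau^{-1}\sup_I\big(\|w\|+h\|\nabla w\|\big)\lesssim\delta .$$
Let $\tilde V$ be $V$ times a cutoff at scale $\tau$ that equals $1$ on $B(x_0,2\tau)$ and is supported in $B(x_0,3\tau)$. Points of the latter ball have modulus at least $\tau$, so $|\partial^\alpha\tilde V|\lesssim\tau^{-|\alpha|}$. On the support of $\varphi$, the potential $V_h$ coincides with
$$\mathcal V=h^{-2}\big(\tilde V(q+hy)-V(q)-h\nabla V(q)\cdot y\big).$$
This potential satisfies the hypothesis of Lemma 4 uniformly. Apply that lemma to $\varphi w$, and use (19) on $\mathcal C^*$. After enlarging $C_1$, we obtain
$$\mathcal S_\tau\le C_1\delta+C_2\eta\,\mathcal S_{\tau/2}\qquad\text{provided }C_d\,\mathcal S_{\tau/2}\le1 .$$
Choose $\eta\le1/(2C_2)$, and take $h$ so small that $2C_dC_1Kh\le1$. Induction gives $\mathcal S_\tau\le2C_1\delta$ for all $\tau$. This proves (18).

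**Step 4: the mass of the error.** Let $I$ and $\delta$ be as in Step 3, with $I$ contained in a block of size $T$. On $\Gamma_I=\Gamma\cap(I\times\mathbb R^d)$ we have $\langle q+hy\rangle\simeq T$. So $\Gamma_I$ is covered by a bounded number of good cylinders over $I$, and $\|w\|_{S(\Gamma_I)}\lesssim\delta$.

We have $\frac12\frac d{dt}\|w\|^2=\operatorname{Im}\int\bar w\,Lw$. This is justified because $\mathcal G_tw\in C(I;H^1)\cap C^1(I;H^{-1})$. By gauge invariance,
$$\operatorname{Im}\big[\bar w\,(F(\tilde v+w)-F(\tilde v))\big]=\big(|\tilde v+w|^{2\sigma}-|\tilde v|^{2\sigma}\big)\operatorname{Im}(\tilde v\bar w).$$
This expression vanishes outside $\Gamma$. Put $\beta=\min(1,2\sigma)$. Treating $|w|\le|\tilde v|/2$ and $|w|>|\tilde v|/2$ separately, we bound its modulus by
$$C\big(|v|^{2\sigma}|w|^2+|v|^\beta|w|^{2\sigma+2-\beta}\big).$$
By (9) and (10),
$$\iint_{\Gamma_I}|v|^{2\sigma}|w|^2\lesssim\|v\|_{Z(I)}^{2\sigma}\delta^2,\qquad\iint_{\Gamma_I}|w|^{2\sigma+2}\lesssim\delta^2 .$$
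The term $|v|^\beta|w|^{2\sigma+2-\beta}$ is the geometric mean of these two integrands, with weights $\frac\beta{2\sigma}$ and $1-\frac\beta{2\sigma}$. Hence, for every $t\in I$,
$$\delta^2\le x(t)^2+C\|v\|_{Z(I)}^\beta\,\delta^2+C\|r\|_{N(I)}\,\delta .$$
Divide by $\delta\ge x(t)$, and apply Lemma 5(a) and (16). On any interval containing $t_0$ on which $x\le Kh$, we obtain $x\le C_*h$, with $C_*\ge x(t_0)/h$ independent of $K$.

Take $K=2C_*$. By continuity, $x\le C_*h$ on $\mathbb R$. The three conclusions now follow from Step 2, (15), (18) and Lemma 6. ∎

## 5. Comparison with the envelope

### Commuting vector fields

For $\zeta\in\mathbb R^{2d}$, let $Y$ solve $\ddot Y+QY=0$ with $(Y(0),\dot Y(0))=\zeta$. Put
$$B_\zeta(t)=\dot Y\cdot y+iY\cdot\nabla,\qquad\text{so that}\qquad e^{iB_\zeta}f(y)=e^{i\dot Y\cdot(y-Y/2)}f(y-Y).$$
A direct computation gives $[L_0,B_\zeta]=0$, so $B_\zeta(t)U_Q(t)=U_Q(t)B_\zeta(0)$. For integers $j\ge1$, the $\Sigma^j$ norm is equivalent to $\|f\|+\sup_{|\zeta|\le1}\|B_\zeta(0)^jf\|$. It controls all products of at most $j$ such operators.

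Since $\langle t\rangle Q\in L^1$, Gronwall's lemma gives $|\dot Y|+|Y|/\langle t\rangle\lesssim|\zeta|$. The map $\zeta\mapsto(Y(t),\dot Y(t))$ is symplectic, so its inverse also has norm $O(\langle t\rangle)$. Each coordinate $y_i$ therefore equals $B_\zeta(t)$ for some $|\zeta|\lesssim\langle t\rangle$. Consequently
$$\||y|^jU_Q(t)f\|\lesssim\langle t\rangle^j\|f\|_{\Sigma^j}. \tag{20}$$

If $\mu>1$, then $\frac d{dt}(Y-t\dot Y)=tQY$ is integrable. The symplectic map $\zeta\mapsto\tilde\zeta=(Y-t\dot Y,\dot Y)$ and its inverse are then uniformly bounded. Since $U(-t)B_\zeta(t)U(t)=B_{\tilde\zeta}(0)$,
$$\sup_t\big\|(U(-t)U_Q(t))^{\pm1}\big\|_{\Sigma^j\to\Sigma^j}<\infty\qquad(\mu>1). \tag{21}$$

**Lemma 8.** *(a) Let $u$ solve (2), with $\|u(0)\|_\Sigma\le R$ and $\|U_Q(t_0)^{-1}u(t_0)\|_{\Sigma^k}\le R$ for some $t_0$. Then for $|\zeta|\le1$,*
$$\|B_\zeta^ku\|_{S(D)}\lesssim1,\qquad\|B_\zeta^kF(u)\|_{L^{m'}(D\times\mathbb R^d)}\lesssim T^{-2\sigma\gamma},\qquad\sup_t\|U_Q(t)^{-1}u(t)\|_{\Sigma^k}\lesssim1 .$$

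*(b) The envelope in Theorem 1 satisfies $\|u(0)\|_{\Sigma^k}\lesssim1$.*

*Proof.* (a) At each fixed time,
$$\|B_\zeta^kF(f)\|_{L^{m'}}\lesssim\|f\|_{L^n}^{2\sigma}\|B_\zeta^kf\|_{L^m}. \tag{22}$$
If $Y(t)=0$, this is Hölder's inequality. Otherwise choose a real quadratic form $\phi$ with $Y\cdot\nabla\phi=\dot Y\cdot y$. Then $B_\zeta=e^{i\phi}(iY\cdot\nabla)e^{-i\phi}$. By gauge invariance, we may replace $B_\zeta$ by a directional derivative $\partial$.

Since $k\le2\sigma+1$, the function $|\partial^kF(f)|$ is bounded by a sum of terms $C|f|^{2\sigma+1-l}\prod_{i=1}^l|\partial^{j_i}f|$, with $j_i\ge1$ and $\sum j_i=k$. Now (22) follows from Hölder's inequality and the Gagliardo–Nirenberg inequality in one direction:
$$\|\partial^jf\|_{L^{p_j}}\lesssim\|f\|_{L^n}^{1-j/k}\|\partial^kf\|_{L^m}^{j/k},\qquad\frac1{p_j}=\frac{1-j/k}n+\frac{j/k}m .$$

On short intervals, the Picard iterates for (2) are small in $Z$. Applying (22) to them shows, as usual, that $B_\zeta^ku$ is continuous in $L^2$ and lies locally in $S$. Since $L_0B_\zeta^ku=B_\zeta^kF(u)$, the bounds follow from (22) and Lemmas 5(b) and 6.

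(b) Let $t_j\to-\infty$, and let $u_j$ solve (2) with $u_j(t_j)=U(t_j)u_-$. By Lemma 6(b), $u_j(0)$ and $u(0)$ are bounded in $\Sigma$. By (21) and part (a), $u_j(0)$ is bounded in $\Sigma^k$. Lemma 5(b), with $g=|u|+|u_j|$, gives $\|u_j(0)-u(0)\|\lesssim\|U(t_j)u_--u(t_j)\|\to0$. The bound passes to the limit. ∎

### The phase

**Lemma 9.** *There is a real phase $\theta$, with $\theta(0,\cdot)=0$, and with $\theta\equiv0$ if $\mu>1$, such that $L_he^{i\theta}=e^{i\theta}(L_0+\mathcal R(t))$ and*
$$\int_{\mathbb R}\|\mathcal R(t)U_Q(t)\|_{\Sigma^3\to L^2}\,dt\lesssim h .$$

*Proof.* On time intervals where $\theta=0$ we have $\mathcal R=W_0-W_h$. There the integrand is $O(h\langle t\rangle^{-\mu})$ by (6) and (20). This settles the case $\mu>1$.

Let $\mu<1$. Set $\theta=0$ for $|t|\le T_2$, where $T_2$ is a large constant. We treat $t\ge T_2$; negative times are symmetric. Solve
$$\ddot X=-\nabla W_h(t,X),\qquad X(T_2)=T_2\xi,\quad\dot X(T_2)=\xi .$$
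The matrix $\mathsf Y_h=\partial_\xi X$ satisfies $\mathsf Y_h(t)=t\,\mathrm{Id}-\int_{T_2}^t(t-t')\nabla^2W_h\,\mathsf Y_h\,dt'$. By (5),
$$|\mathsf Y_h/t-\mathrm{Id}|\le CT_2^{-\mu}\le\tfrac12,\qquad|t\dot{\mathsf Y}_h-\mathsf Y_h|\lesssim t^{1-\mu}.$$
So $\xi\mapsto X(t,\xi)$ is a diffeomorphism fixing $0$, and $|X|\simeq t|\xi|$. The method of characteristics gives a smooth solution of
$$\partial_t\Phi_h+\tfrac12|\nabla\Phi_h|^2+W_h=0,\qquad\Phi_h(T_2,y)=|y|^2/(2T_2).$$
It satisfies $\nabla\Phi_h(t,X)=\dot X$ and $\nabla^2\Phi_h(t,X)=\dot{\mathsf Y}_h\mathsf Y_h^{-1}$. Put $\theta=\Phi_h-\Phi_0$.

The matrix $G_h=t^2\nabla^2\Phi_h(t,X)-t\,\mathrm{Id}$ is $O(t^{1-\mu})$ and vanishes at $T_2$. It solves $\dot G_h=-t^{-2}G_h^2-t^2\nabla^2W_h(t,X)$, and $G_0$ does not depend on $\xi$. By (6),
$$\big|\tfrac d{dt}(G_h-G_0)\big|\lesssim t^{-1-\mu}|G_h-G_0|+h|\xi|t^{-\mu}.$$
Hence $|G_h-G_0|\lesssim h|\xi|t^{1-\mu}$. Since $\nabla\theta(t,0)=0$, it follows that
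$$|\nabla^2\theta|\lesssim ht^{-2-\mu}|y|,\qquad|\nabla\theta|\lesssim ht^{-2-\mu}|y|^2 .$$

Subtracting the two Hamilton–Jacobi equations gives
$$\mathcal R=\nabla\theta\cdot(\nabla\Phi_0+i\nabla)+\tfrac i2\Delta\theta .$$
Moreover, $\nabla\Phi_0+i\nabla=(\mathsf Y_0^{\top})^{-1}(\dot{\mathsf Y}_0^{\top}y+i\mathsf Y_0^{\top}\nabla)$. This is a matrix of size $O(1/t)$ times a vector of operators $B_\zeta(t)$ with $|\zeta|\lesssim1$. By (20), the integrand is $O(ht^{-1-\mu})$. ∎

**Proposition 10.** *Let $u$ solve (2) with $\|u(0)\|_{\Sigma^k}\le R$, and let $L_hv=F(v)$ with $\|v(0)\|_\Sigma\le R$. If $v(t_0)=e^{i\theta(t_0)}u(t_0)$ for some $t_0$, then $\sup_t\|v-e^{i\theta}u\|\lesssim h^{k/3}$.*

*Proof.* We smooth $u$ in phase space. Let $\lambda=h^{1/3}$. Choose $\kappa\in C_c^\infty(\mathbb R^{2d})$, supported in the unit ball, with integral $1$ and vanishing moments of orders $1$ and $2$. Put
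$$\Pi(t)=\int\kappa(\zeta)e^{i\lambda B_\zeta(t)}\,d\zeta .$$
This operator commutes with $L_0$. Each $e^{i\lambda B_\zeta}$ is an isometry of every Lebesgue space. Taylor's formula in $\lambda$ and Lemma 8 therefore give
$$\|(\Pi-1)u\|_{S(D)}\lesssim\lambda^k,\qquad\|(\Pi-1)F(u)\|_{N(D)}\lesssim\lambda^kT^{-2\sigma\gamma}. \tag{23}$$

Write $\zeta=(\zeta',\zeta'')$. On the function $e^{i\lambda B_\zeta(0)}f$, the operator $\lambda y_j$ acts as $-i\partial_{\zeta_j''}+\lambda^2\zeta_j'/2$. Similarly, $\lambda\partial_{y_j}$ acts as $-\partial_{\zeta_j'}+i\lambda^2\zeta_j''/2$. Integrating by parts in $\zeta$ gives $\|\Pi(0)f\|_{\Sigma^3}\lesssim\lambda^{k-3}\|f\|_{\Sigma^k}$. Since $\Pi(t)U_Q(t)=U_Q(t)\Pi(0)$, Lemmas 8 and 9 give
$$\|\mathcal R\Pi u\|_{L^1(\mathbb R;L^2)}\lesssim h\lambda^{k-3}=\lambda^k. \tag{24}$$

The function $f=v-e^{i\theta}\Pi u$ satisfies $\|f(t_0)\|\lesssim\lambda^k$ and
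$$L_hf=\big(F(v)-F(e^{i\theta}u)\big)+e^{i\theta}(1-\Pi)F(u)-e^{i\theta}\mathcal R\Pi u .$$
The first bracket is $O\big(g^{2\sigma}(|f|+|(\Pi-1)u|)\big)$, where $g=|u|+|v|$. By (9), (23), (24) and Lemma 6, we may apply Lemma 5(b) with $\sum r_D\lesssim\lambda^k$. Thus $\sup_t\|f\|\lesssim\lambda^k$, and (23) finishes the proof. ∎

## 6. Proofs of Theorems 1 and 3

**Theorem 1(ii).** Fix a small $\varepsilon$. By (3), $\|\Psi(t)-u(t)\|_{H^1}\to0$ as $t\to-\infty$. Choose $t_0<0$ such that this norm is at most $h$ and $\|U(-t_0)u(t_0)-u_-\|_\Sigma\le1$.

Let $v$ solve $L_hv=F(v)$ with $v(t_0)=u(t_0)$. By Lemmas 6(b) and 8(b), Propositions 7 and 10 apply. They give
$$\|\Psi-u\|\lesssim h^{k/3},\qquad\|\nabla(\Psi-u)\|\lesssim1$$
for all $t$. Since $\varepsilon\nabla\mathcal G_t=\mathcal G_t(ip+h\nabla)$, this proves (ii).

**Theorem 1(iii).** Let $\hat\phi\in C_c^\infty(\mathbb R^d\setminus\{0\})$ and $\phi(t)=U(\varepsilon t)\phi$. In this paragraph and the next, constants may depend on $\varepsilon$ and $\phi$. For $|t|\ge1$ we have $\|\phi(t)\|_{L^b}\le C|t|^{-2/a}$. By non-stationary phase, $\phi(t,x)=O((|t|+|x|)^{-\infty})$ outside a region $\Omega=\{c|t|\le|x|\le C|t|\}$. In particular, $\|V\phi(t)\|\le C|t|^{-\mu}$.

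Over a block $D\ne[-1,1]$, the region $\Omega$ is covered by a bounded number of good cylinders. By Proposition 7 and (10), $F(\psi)$ is bounded in $L^{a'}L^{b'}$ there, while $\|\phi\|_{L^a(D;L^b)}\le CT^{-1/a}$. Outside $\Omega$ we use the bound on $\psi$ in $L^\infty L^{2\sigma+2}$. Equation (1) then gives
$$\int_D\Big|\frac d{dt}\langle U(-\varepsilon t)\psi(t),\phi\rangle\Big|\,dt\le C_{\varepsilon,\phi}\big(T^{1-\mu}+T^{-1/a}\big). \tag{25}$$
This is summable over blocks, and such $\phi$ are dense in $L^2$. So the weak limit $\psi_+$ exists.

By (3), $U(-\varepsilon t)\mathcal G_tu(t)\to\mathcal G^+u_+$. The first estimate in (iii) now follows from (ii) and weak lower semicontinuity.

For $h>0$ we have $W_h\in L^1_tL^\infty_y$ and $\sum_D\|F(v)\|_{N(D)}<\infty$. So $U(-t)v(t)$ has an $L^2$ limit $v_+$. By Proposition 7 and (3),
$$\limsup_{t\to+\infty}\|U(-\varepsilon t)\psi(t)-\mathcal G^+v_+\|\lesssim h .$$
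Hence $\|\psi_+-\mathcal G^+v_+\|\lesssim h$ as well, and the second estimate follows.

**Theorem 1(i).** Let $t_j\to-\infty$, and let $\psi_j$ solve (1) with $\psi_j(t_j)=U(\varepsilon t_j)\psi_-$. By (3), for large $j$ Proposition 7 applies with $t_0=t_j$ and $v(t_j)=u(t_j)$. So the $\psi_j$ are bounded in $L^\infty H^1$ and satisfy (25) uniformly in $j$.

By the equation, the $\psi_j$ are equicontinuous in $H^{-1}$. A subsequence therefore converges weakly in $H^1$ at every time. By Rellich's theorem, the limit $\psi$ is a weak solution of (1). By uniqueness for the Cauchy problem, $\psi\in C(\mathbb R;H^1)$, and it conserves mass and energy. Lower semicontinuity and $V(x)\to0$ give
$$\|\psi(t)\|\le\|\psi_-\|,\qquad E(\psi)\le\lim_jE\big(U(\varepsilon t_j)\psi_-\big)=\tfrac12\|\varepsilon\nabla\psi_-\|^2 .$$

Sum (25) from $t_j$ to $t$ and let $j\to\infty$. This shows that $U(-\varepsilon t)\psi(t)\rightharpoonup\psi_-$ as $t\to-\infty$. The mass inequality makes the convergence strong in $L^2$, and so $\int V|\psi(t)|^2\to0$. The energy inequality now gives $\limsup_{t\to-\infty}\|\nabla\psi(t)\|\le\|\nabla\psi_-\|$. Hence the convergence is strong in $H^1$. ∎

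**Theorem 3.** Apply Propositions 7 and 10 with $t_0=0$ and $v(0)=u(0)$. This gives the first estimate. The limits $\tilde u_\pm$ exist because $\sum_D\|F(u)\|_{N(D)}<\infty$. They are bounded in $\Sigma^k$ by Lemma 8.

The arguments of §§3–5 remain valid, with the same $\theta$, when the nonlinear terms are deleted. Therefore
$$\sup_t\big\|e^{-itH/\varepsilon}\mathcal G_0\tilde u_\pm-\mathcal G_t\big(e^{i\theta}U_Q(t)\tilde u_\pm\big)\big\|\lesssim h^{k/3}.$$
Since $\|u(t)-U_Q(t)\tilde u_\pm\|\to0$ as $t\to\pm\infty$, the second estimate follows. ∎

## 7. Proof of Theorem 2

We use a small packet displaced by $h^{-1/3}$ in phase space. At that distance, the cubic Taylor term of $V$ produces a phase of order one.

Choose $t_*$ and $\zeta$ such that the corresponding $Y$ satisfies $\nabla^3V(q)[Y,Y,Y]\ne0$ at $t_*$. Put
$$\Theta(t)=\tfrac16\int_{t_*}^t\nabla^3V(q)[Y,Y,Y]\,dt'.$$
Fix $I=[t_*,t_1]$ with $|I|\le1$ and $e^{-i\Theta(t_1)}\ne1$. Let $g$ be a Schwartz function with $\|g\|=1$, let $\lambda=h^{1/3}$, and set
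$$z(t)=\lambda^se^{iB_\zeta(t)/\lambda}U_Q(t)g .$$
Then $L_0z=0$, $\|z(t)\|=\lambda^s$ and $\|z(0)\|_{\Sigma^3}\lesssim\lambda^{s-3}$.

By (20), $W_0z\in L^1L^2$. So $u_-^\varepsilon=\lim_{t\to-\infty}U(-t)z(t)$ exists in $L^2$, and it has norm $\lambda^s$. By (21), $\|u_-^\varepsilon\|_{\Sigma^3}\lesssim\lambda^{s-3}$. Interpolation gives $\|u_-^\varepsilon\|_{\Sigma^s}\lesssim1$. Let $u$ and $\psi=\mathcal G_t\Psi$ be given by Theorem 1 with $k=1$.

*The nonlinear terms are negligible.* Lemma 5(b) gives $\|u\|_{S(D)}\lesssim\lambda^s$. By (12), Lemma 6 and dominated convergence, $\sum_D\|u\|_{Z(D)}^{2\sigma}\to0$ as $h\to0$. Hence $\sum_D\|F(u)\|_{N(D)}=o(\lambda^s)$, and Lemma 4 gives
$$\sup_t\|u-z\|=o(\lambda^s). \tag{26}$$
Also $\|\Psi\|=\lambda^s$ and $\|\nabla\Psi\|\lesssim1$, so $\|\Psi\|_{L^\infty L^\rho}\to0$ by (7). Lemma 4, (10) and continuity give $\|\Psi\|_{S(I)}\lesssim\lambda^s$ and $\|F(\Psi)\|_{N(I)}=o(\lambda^s)$.

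*The cubic term is not negligible.* Since $h=\lambda^3$, Taylor's formula gives, for $t\in I$,
$$\big|(V_h-W_0)(t,Y/\lambda+y)-\dot\Theta(t)\big|\lesssim\lambda\langle y\rangle^4 .$$
Moreover, $|z(t,Y/\lambda+y)|=\lambda^s|U_Q(t)g(y)|$. Therefore
$$L(e^{-i\Theta}z)=e^{-i\Theta}(\dot\Theta+W_0-V_h)z=O(\lambda^{s+1})\quad\text{in }L^1(I;L^2).$$
By Lemma 4,
$$\|\Psi(t_1)-e^{-i\Theta(t_1)}z(t_1)\|\le\|\Psi(t_*)-z(t_*)\|+o(\lambda^s).$$
Combining this with (26), we get
$$|1-e^{-i\Theta(t_1)}|\,\lambda^s\le2\sup_t\|\Psi-u\|+o(\lambda^s).$$
Since $\lambda^s=\varepsilon^{s/6}$, the theorem follows. ∎
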